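\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Noncompact Ricci flow via closed manifolds]{Short-time existence of the Ricci flow on noncompact manifolds via closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G. Xu's theorem that the Ricci flow exists for a definite time on a complete noncompact manifold with a local Sobolev inequality and a local average $L^p$ bound on curvature, $p>\frac n2$. The solution is a limit of ordinary Ricci flows on closed manifolds. The proof needs no local Ricci flow, covering argument or Moser iteration, and it shows that a bound on volume ratios can replace the Sobolev inequality. Shi's existence theorem is not used, and is obtained as a corollary.
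\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hamilton \cite{H82} proved that on a closed Riemannian manifold $(M^n,g_0)$ the Ricci flow
\begin{equation}\label{1.1}
\frac{\partial}{\partial t}g=-2Rc(g),\qquad g(0)=g_0
\end{equation}
has a solution for a short time. Shi \cite{Shi} extended this to complete noncompact manifolds of bounded curvature. G. Xu \cite{Xu} then replaced the pointwise curvature bound by a bound on local averages, together with a local Sobolev inequality. His hypotheses allow the curvature to be unbounded and the manifold to collapse.

Xu's proof rests on Yang's local Ricci flow $\partial_tg=-2\chi^2Rc$, introduced in \cite{Yang}. This equation degenerates where the cut-off function $\chi$ vanishes, so it needs its own existence theory and its own extension theorem. The existence time is then estimated by a Moser iteration with two cut-off functions over a covering of $M$.

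In this paper we prove Xu's theorem by using the Ricci flow on closed manifolds. We write $B_x(r)$ for a geodesic ball of the initial metric, $V_x(r)$ for its volume, and $\fint$ for an average.

\begin{theorem}\label{thm1}
Let $(M^n,g_0)$, $n\ge3$, be complete and noncompact. Let $A_0\ge1$, $p_0>\frac n2$ and $K_1,r_0>0$. Suppose that for all $x\in M$ and $\psi\in C_0^\infty(B_x(4r_0))$,
\begin{equation}\label{1.2}
\left\{
\begin{aligned}
\Big(\fint_{B_x(4r_0)}|\psi|^{\frac{2n}{n-2}}dV_{g_0}\Big)^{\frac{n-2}{n}}&\le A_0r_0^2\fint_{B_x(4r_0)}|\nabla\psi|^2dV_{g_0},\\
\Big(\fint_{B_x(r_0)}|Rm(g_0)|^{p_0}dV_{g_0}\Big)^{\frac1{p_0}}&\le K_1 .
\end{aligned}\right.
\end{equation}
Then \eqref{1.1} has a smooth solution on $M\times[0,T]$, where
\begin{equation}\label{1.3}
T=c(n,p_0)\,A_0^{-\frac{n}{2p_0-n}}\Big[r_0^{-2}+K_1^{\frac{2p_0}{2p_0-n}}r_0^{\frac{2n}{2p_0-n}}\Big]^{-1}.
\end{equation}
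It satisfies $\frac12g_0\le g(t)\le2g_0$ and, for every integer $m\ge0$,
\begin{equation}\label{1.4}
\sup_M|\nabla^mRm(\cdot,t)|\le C(m,n,p_0)\,A_0^{\frac n{2p_0}}r_0^{\frac n{p_0}}K_1\;t^{-\frac m2-\frac n{2p_0}},\qquad 0<t\le T.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{Xu}, with scale-invariant constants and without the additional term $t^{1/p_0}$ in the curvature bounds. Remark \ref{rem} compares the explicit constants. It also shows that the formula for the existence time in the arXiv version of \cite{Xu} needs a correction when $K_1$ is small; \eqref{1.3} includes that correction.

The Sobolev inequality enters only through a volume estimate, and what we prove is the following stronger result.

\begin{theorem}\label{thm2}
Let $(M^n,g_0)$, $n\ge2$, be complete and noncompact. Let $L\ge1$, $p>\frac n2$ and $K,r_0>0$, and put $\theta=\frac n{2p}\in(0,1)$. Suppose that for all $x\in M$ and $0<s\le r_0$,
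\begin{equation}\label{1.5}
\frac{V_x(r_0)}{V_x(s)}\le L^p\Big(\frac{r_0}s\Big)^n,\qquad
\Big(\fint_{B_x(r_0)}|Rm(g_0)|^pdV_{g_0}\Big)^{\frac1p}\le K.
\end{equation}
Then \eqref{1.1} has a smooth solution on $M\times[0,T]$, where
\[
T=c(n,p)\,r_0^2\,\big[L(1+Kr_0^2)\big]^{-\frac1{1-\theta}}.
\]
It satisfies $\frac12g_0\le g(t)\le2g_0$ and, for every $m\ge0$ and $0<t\le T$,
\[
\sup_M|\nabla^mRm(\cdot,t)|\le C(m,n,p)\,LKr_0^{2\theta}\,t^{-\frac m2-\theta}.
\]
\end{theorem}

Since \cite{Xu}, the usual way to start the flow from unbounded curvature has been to make a bounded domain complete by a conformal change and to apply Shi's theorem. This goes back to Topping \cite{Top} and Hochard \cite{Ho}; see also He \cite{He}. The obstacle is that the new curvature contains the Hessian of the conformal factor. For small $L^{n/2}$ curvature, Chan, Huang and Lee \cite{CHL} construct distance-like functions with integral Hessian bounds, using a Ricci lower bound. Lee and Lee \cite{LL} instead adapt Hochard's induction, which repeats the conformal change at a sequence of times, and combine it with local entropy estimates. Huang and Peng \cite{HP} remove their volume upper bound. These results assume a uniform entropy or Sobolev bound that is not normalized by volume, so they do not cover the collapsed metrics of Theorem \ref{thm1}. Our argument makes one conformal change for each approximating flow, and needs no bound on its Hessian.

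In section 2 we start the Ricci flow on a closed manifold from $u^{-2}h$, where only the gradient of $u$ is controlled. We evolve $w=\log u$ by the heat equation and subtract its Hessian from the curvature tensor. The difference is controlled by the maximum principle, and $|Rm|$ is thereby bounded in terms of a scalar solution $v$ of the heat equation. This is the main new step. The way $|\nabla w|^2$ is used to absorb $|\nabla^2w|^2$ is borrowed from Hamilton's work on surfaces \cite{H88}. Hessian bounds for the heat equation along the Ricci flow are well known; see for example \cite{DSS}.

In section 3 we estimate $v$ by one energy inequality on one ball, and deduce a lower bound for the existence time. The continuity argument follows \cite{Yang,Xu}. The treatment of the cut-off function by H\"older's inequality is standard; compare \cite{KMW}.

In section 4 we embed large pieces of $M$ in closed manifolds by doubling, as Cabezas-Rivas and Wilking \cite{CRW} did for convex sets in nonnegative curvature. We enlarge the artificial part until its geometry is harmless, and pass to the limit.

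Besides standard formulas and the linear heat equation on closed manifolds, we use four textbook facts about smooth Ricci flows. The last two serve only to make the approximating flows converge smoothly.

\begin{enumerate}
\item[(F1)] (\cite{H82}.) On a closed manifold, \eqref{1.1} has a solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, its curvature is unbounded.
\item[(F2)] (\cite[Theorem 7.1]{CK}.) On a closed manifold, if $|Rm|\le\Lambda$ during $[\frac t2,t]$ and $\Lambda t\le1$, then $|\nabla^mRm|\le C(m,n)\Lambda t^{-m/2}$ at time $t$.
\item[(F3)] (\cite[Corollary 3.2]{Chen}.) Let $B_x(\rho)$ be relatively compact. If $|Rm|\le\rho^{-2}$ on $B_x(\rho)$ at $t=0$, and $|Rm|\le a/t$ on $B_x(\rho)\times(0,T]$ with $a\ge1$, then $|Rm|\le C(a,n)\rho^{-2}$ on $B_x(\frac\rho2)\times[0,T]$.
\item[(F4)] (\cite[Theorem 14.16]{RF2}.) Let $B_x(\rho)$ be relatively compact. If $|Rm|\le\Lambda$ on $B_x(\rho)\times[0,T]$, and $|\nabla^lRm|\le\Lambda$ on $B_x(\rho)$ at $t=0$ for all $l\le m$, then $|\nabla^mRm|\le C(m,n,\Lambda,\rho,T)$ on $B_x(\frac\rho2)\times[0,T]$.
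\end{enumerate}

\section{Evolution of curvature after a conformal change}

Let $(N^n,h)$ be a closed manifold. Let $u,f$ be smooth positive functions on $N$ and $\delta$ a constant such that
\begin{equation}\label{2.1}
u\le1,\qquad |du|_h\le\delta,\qquad 0<\delta\le1,\qquad f\ge|Rm(h)|_h .
\end{equation}
Let $g(t)$ be the Ricci flow with $g(0)=u^{-2}h$, and put $k(t)=\max_N|Rm(\cdot,t)|$. In this section we work on an interval $[0,\tau]$ on which the flow is smooth and
\begin{equation}\label{2.2}
\tau\le1,\qquad\int_0^\tau k(t)\,dt\le1 .
\end{equation}
Norms and derivatives refer to $g(t)$ unless marked otherwise, and $\Box=\partial_t-\Delta$. The symbol $A*B$ denotes a linear combination of contractions of $A\otimes B$ with the metric. Constants $C$ in this section depend only on $n$.

\begin{lemma}\label{lem2.1}
Let $w$ be a smooth solution of $\Box w=0$ on $N\times[0,\tau]$, and let $H=\nabla^2w$. Then
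\begin{equation}\label{2.3}
\Box|\nabla w|^2=-2|H|^2,\qquad \Box H=Rm*H .
\end{equation}
Moreover, for $0<t\le\tau$,
\begin{align}
|\nabla w|(\cdot,t)&\le t^{-\frac12}\max_N|w(\cdot,\tfrac t2)|,\label{2.4}\\
|H|(\cdot,t)&\le Ct^{-\frac12}\max_N|\nabla w|(\cdot,0).\label{2.5}
\end{align}
\end{lemma}

\begin{proof}
The first identity is Bochner's formula, whose Ricci term cancels against the time derivative of $g^{-1}$. For the second (see \cite[Chapter 2]{CLN}), put
\[
P_{ij}=(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij})\nabla^lw .
\]
The variation of the Christoffel symbols gives $\partial_tH=\nabla^2\Delta w+P$. Commuting derivatives and using the contracted Bianchi identity gives $\nabla^2\Delta w=\Delta H+Rm*H-P$. The two terms $P$ cancel.

Fix $t$ and let $s\in[\frac t2,t]$ be the time variable. By \eqref{2.3},
\[
\Box\big(w^2+(2s-t)|\nabla w|^2\big)=-2(2s-t)|H|^2\le0,
\]
and the maximum principle gives \eqref{2.4}.

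Also by \eqref{2.3}, $\Box|H|^2\le Ck|H|^2$. With $A(t)=\exp(-C\int_0^tk)\in[e^{-C},1]$, we get
\[
\Box\big(tA|H|^2+|\nabla w|^2\big)\le(A-2)|H|^2\le0 .
\]
This gives \eqref{2.5}.
\end{proof}

Although $Rm(g(0))$ contains $\nabla^2u$, the next estimate does not.

\begin{prop}\label{prop2.2}
Let $v$ solve $\Box v=0$ with $v(\cdot,0)=u^2f$. Then
\[
|Rm|\le C\big(v+\delta t^{-\frac12}\big)\qquad\text{on }N\times(0,\tau].
\]
\end{prop}

\begin{proof}
Let $w$ solve $\Box w=0$ with $w(\cdot,0)=\log u$, and define
\[
H=\nabla^2w,\qquad S=Rm-g\owedge H .
\]
Here $\owedge$ is the Kulkarni--Nomizu product, with signs chosen so that the unit sphere has $Rm=\frac12g\owedge g$.

At $t=0$ we have $h=e^{2w}g$, so the conformal change formula \cite[Theorem 1.159]{Besse} reads
\[
S=u^{-2}Rm(h)-g\owedge\big(dw\otimes dw-\tfrac12|\nabla w|^2g\big).
\]
Since $|u^{-2}Rm(h)|_{g(0)}=u^2|Rm(h)|_h$ and $|dw|_{g(0)}=|du|_h$, we find
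\begin{equation}\label{2.6}
|\nabla w|\le\delta,\qquad|S|\le u^2f+C\delta^2\qquad\text{at }t=0 .
\end{equation}

From $\Box Rm=Rm*Rm$, $\partial_tg=-2Rc$ and \eqref{2.3},
\[
\Box S=Rm*Rm+Rm*H .
\]
Differentiating the metric in $|S|^2$ contributes a term $Rm*S*S$. As $|S|\le|Rm|+C|H|$, it follows that
\[
\Box|S|^2\le-2|\nabla S|^2+C|S|\big(|Rm|^2+|H|^2\big).
\]
Next, $|Rm|\le|S|+C|H|$ implies $|Rm|^2\le k|S|+C|Rm||H|$, and hence
\[
|Rm|^2\le2k|S|+C|H|^2 .
\]
The smooth function $\sigma=(|S|^2+\delta^4)^{1/2}$ satisfies $|\nabla\sigma|\le|\nabla S|$ and $2\sigma\Box\sigma=\Box|S|^2+2|\nabla\sigma|^2$. Therefore, for some $a=a(n)>0$,
\[
\Box\sigma\le a\big(k\sigma+|H|^2\big).
\]
Put $F=\sigma+a|\nabla w|^2$. By \eqref{2.3} and \eqref{2.6},
\[
\Box F\le akF,\qquad F(\cdot,0)\le u^2f+C\delta^2 .
\]
The maximum principle and \eqref{2.2} give $F\le e^a(v+C\delta^2)$. Finally $|Rm|\le F+C|H|$, where $|H|\le C\delta t^{-1/2}$ by \eqref{2.5} and \eqref{2.6}, and $\delta^2\le\delta t^{-1/2}$.
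\end{proof}

\section{Existence time estimates on closed manifolds}

We keep the notation of section 2, and fix $p>\frac n2$, $L\ge1$, $K>0$ and $\theta=\frac n{2p}$. In this section balls and their volumes refer to $h$, and $c,C$ denote positive constants depending only on $n$ and $p$. We take
\[
f=\big(|Rm(h)|_h^2+K^2\big)^{\frac12},\qquad I(x)=\Big(\int_{B_x(1)}f^p\,dV_h\Big)^{\frac1p},
\]
and assume that
\begin{equation}\label{3.1}
u(x)^{2-2\theta}I(x)\le2LK\,s^{-2\theta}V_x(s)^{\frac1p}\qquad\text{for all }x\in N,\ 0<s\le1 .
\end{equation}
The exponent of $u(x)$ is positive. This will allow $h$ to be arbitrary where $u$ is small enough.

\begin{lemma}\label{lem3.1}
There is $c_1=c_1(n,p)>0$ such that, if \eqref{2.2} holds and $L\tau^{1-\theta}\le c_1$, then the function $v$ of Proposition \ref{prop2.2} satisfies
\[
v\le CLK\,t^{-\theta}\qquad\text{on }N\times(0,\tau].
\]
\end{lemma}

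\begin{proof}
By \eqref{2.2},
\begin{equation}\label{3.2}
C^{-1}u^{-2}h\le g(t)\le Cu^{-2}h,\qquad C^{-1}dV_h\le u^ndV_{g(t)}\le C\,dV_h .
\end{equation}
The function $v$ is positive. Let $Q$ be the maximum of $t^\theta v$ on $N\times[0,\tau]$, attained at $(x,t_0)$ with $t_0>0$. Write $I=I(x)$, and set
\[
\phi=(1-d_h(x,\cdot))_+,\qquad\eta=\phi^pu^{\frac n2-p}.
\]
Define $y(t)>0$ by
\[
y(t)^p=\int_N\eta^2v^p\,dV_{g(t)}=\int_N(\phi^2u^{-2}v)^p\,u^ndV_{g(t)} .
\]
Since $u^{-2}v=f$ and $u^ndV_g=dV_h$ at $t=0$, we have $y(0)\le I$. We estimate $y(t_0)$ from both sides.

\smallskip
\emph{Upper bound.} The function $\eta$ is Lipschitz and independent of $t$, and $p>1$. Integration by parts and Young's inequality give
\begin{align*}
\frac d{dt}y^p&=-p(p-1)\int\eta^2v^{p-2}|\nabla v|^2-2p\int\eta v^{p-1}\langle\nabla\eta,\nabla v\rangle-\int R\eta^2v^p\\
&\le\frac p{p-1}\int|\nabla\eta|^2v^p+Cky^p,
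\end{align*}
where $R$ is the scalar curvature and the measure is $dV_{g(t)}$. By \eqref{3.2} and $|d\phi|_h,|du|_h\le1$,
\[
|\nabla\eta|^2\le Cu^2|d\eta|_h^2\le C\big(\phi^{2p-2}u^{n-2p+2}+\eta^2\big).
\]
Using $v\le Qt^{-\theta}$, H\"older's inequality and \eqref{3.2},
\begin{align*}
\int\phi^{2p-2}u^{n-2p+2}v^p\,dV_{g(t)}&=\int_{B_x(1)}v\,(\phi^2u^{-2}v)^{p-1}u^ndV_{g(t)}\\
&\le CQt^{-\theta}\,y^{p-1}\,V_x(1)^{\frac1p}.
\end{align*}
As $f\ge K$, we have $V_x(1)^{1/p}\le I/K$. Thus
\[
y'\le C(k+1)y+CQt^{-\theta}I/K .
\]
Since $\theta<1$, Gronwall's inequality and \eqref{2.2} yield
\begin{equation}\label{3.3}
y(t_0)\le CI\big(1+Q\tau^{1-\theta}/K\big).
\end{equation}

\smallskip
\emph{Lower bound.} By the choice of $(x,t_0)$, we have $v(\cdot,\frac{t_0}2)\le2^\theta v(x,t_0)$. So \eqref{2.4} and \eqref{3.2} give
\[
|dv(\cdot,t_0)|_h\le Cu^{-1}t_0^{-\frac12}v(x,t_0).
\]
Let $s=\lambda u(x)\sqrt{t_0}$ with $0<\lambda\le\frac12$. On $B_x(s)$ we have $\phi\ge\frac12$ and $\frac12u(x)\le u\le2u(x)$. Fix $\lambda=\lambda(n)$ so small that the gradient bound forces $v(\cdot,t_0)\ge\frac12v(x,t_0)=\frac12Qt_0^{-\theta}$ on this ball. Then, by \eqref{3.2},
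\[
y(t_0)\ge c\,u(x)^{-2}\,Qt_0^{-\theta}\,V_x(s)^{\frac1p}.
\]
For this radius, \eqref{3.1} says that $V_x(s)^{1/p}\ge\lambda^{2\theta}u(x)^2t_0^\theta I/(2LK)$. Hence
\begin{equation}\label{3.4}
y(t_0)\ge\frac{c\,QI}{LK}.
\end{equation}

Comparing \eqref{3.3} with \eqref{3.4} gives $Q\le CLK+CL\tau^{1-\theta}Q$. If $c_1$ is small, the last term is at most $\frac12Q$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm3.2}
Assume \eqref{2.1} and \eqref{3.1}. There is $c_0=c_0(n,p)>0$ such that the Ricci flow with $g(0)=u^{-2}h$ exists on $[0,T_0]$, where
\[
T_0=c_0\,[L(1+K)]^{-\frac1{1-\theta}} .
\]
For $0<t\le T_0$ it satisfies $\frac12g(0)\le g(t)\le2g(0)$, $|Rm|\le1/t$, and
\begin{equation}\label{3.5}
|\nabla^mRm|\le C(m,n,p)\,t^{-\frac m2}\big(LKt^{-\theta}+\delta t^{-\frac12}\big),\qquad m\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Take $c_0\le1$ with $c_0^{1-\theta}\le c_1$. Suppose that $\tau\le T_0$, $\tau<T_{\max}$, and \eqref{2.2} holds. Then Proposition \ref{prop2.2} and Lemma \ref{lem3.1} give
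\[
k(t)\le b(t):=C\big(LKt^{-\theta}+\delta t^{-\frac12}\big),\qquad0<t\le\tau .
\]
Decrease $c_0$ so that
\[
\int_0^{T_0}b(t)\,dt\le C\Big(\frac{c_0^{1-\theta}}{1-\theta}+2\sqrt{c_0}\Big)\le\frac1{4n}.
\]
Let $\tau_*>0$ be the supremum of all such $\tau$. Since $k\le b$ on $(0,\tau_*)$, the curvature stays bounded as $t\to\tau_*$, and so $\tau_*<T_{\max}$ by (F1). Also $\int_0^{\tau_*}k\le\frac1{4n}<1$. By continuity this is possible only if $\tau_*=T_0$.

The comparison of metrics follows from $|\partial_t\log g(X,X)|\le2nk$ for $X\neq0$. Since $b$ is decreasing, $|Rm|\le b(\frac t2)$ during $[\frac t2,t]$, and $tb(\frac t2)\le2\int_0^{t/2}b\le1$. This gives $|Rm|\le1/t$ and, by (F2), the estimates \eqref{3.5}.
\end{proof}

\section{Short-time existence of the Ricci flow}

We now approximate $(M,g_0)$ by closed manifolds to which Theorem \ref{thm3.2} applies.

\begin{proof}[Proof of Theorem \ref{thm2}]
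The statement is scale invariant, so we may assume $r_0=1$. Fix $o\in M$.

\smallskip
\emph{The closed manifolds.} Let $j\ge1$. By completeness there is $\chi_j\in C_0^\infty(M)$ with
\[
0\le\chi_j\le1,\qquad\chi_j=1\text{ on }B_o(j),\qquad|d\chi_j|_{g_0}\le\tfrac1j .
\]
Let $U_j$ be the $2$-neighborhood of $\operatorname{supp}\chi_j$. Choose a compact domain with smooth boundary whose interior contains $\overline{U_j}$, and let $N_j$ be its double. By a partition of unity, the closed manifold $N_j$ has a smooth metric $h_j$ equal to $g_0$ on $U_j$. Extend $\chi_j$ by zero to $N_j$, and set
\[
u_j=\epsilon+(1-\epsilon)\chi_j,\qquad0<\epsilon<1 .
\]
Then \eqref{2.1} holds with $\delta=\frac1j$. We claim that \eqref{3.1} holds if $\epsilon$ is small.

If $x\in\operatorname{supp}\chi_j$, the unit balls of $h_j$ and $g_0$ about $x$ coincide. Since $f\le|Rm(g_0)|+K$ there, \eqref{1.5} gives
\[
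I(x)\le2KV_x(1)^{\frac1p}\le2LKs^{-2\theta}V_x(s)^{\frac1p},
\]
and \eqref{3.1} follows from $u_j\le1$.

At every other point $u_j(x)=\epsilon$. Because $N_j$ is closed, $I(x)$ is bounded above and $s^{-n}V_x(s)$ has a positive lower bound for $x\in N_j$ and $0<s\le1$. Neither bound depends on $\epsilon$. As $2-2\theta>0$, \eqref{3.1} holds at all these points once $\epsilon$ is small enough, depending on $j$.

Theorem \ref{thm3.2} now provides Ricci flows $g_j(t)$ on $N_j\times[0,T_0]$, with $T_0$ independent of $j$, and $g_j(0)=g_0$ on $B_o(j)$.

\smallskip
\emph{The limit.} Given $x\in M$, choose $\rho>0$ such that $|Rm(g_0)|\le\rho^{-2}$ on $B_x(\rho)$. For large $j$ we have $g_j(0)=g_0$ on this ball, and $|Rm(g_j)|\le1/t$. By (F3) and then (F4), each $|\nabla^mRm(g_j)|$ is bounded on $B_x(\frac\rho4)\times[0,T_0]$ independently of $j$. Integrating the evolution equations of the metric and its connection from the common initial value $g_0$ then bounds all space and time derivatives of $g_j$ in fixed coordinates near $x$ (see \cite[Lemma 3.11]{RF1}).

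By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $g_j$ converges smoothly on compact subsets of $M\times[0,T_0]$. The limit $g(t)$ satisfies $\frac12g_0\le g(t)\le2g_0$ and solves \eqref{1.1}. Since $\delta=\frac1j\to0$, \eqref{3.5} gives the required curvature estimates.
\end{proof}

To deduce Theorem \ref{thm1} we need the classical fact that a Sobolev inequality bounds volumes from below (see \cite[Theorem 3.1.5]{SC}). We include its proof.

\begin{lemma}\label{lem4.1}
The first inequality in \eqref{1.2} implies
\[
V_x(4r_0)\le(2^nA_0)^{\frac n2}\Big(\frac{r_0}s\Big)^nV_x(s),\qquad0<s\le r_0 .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=A_0r_0^2V_x(4r_0)^{-2/n}$ and $\mu=\inf_{0<s\le r_0}s^{-n}V_x(s)$. We have $\mu>0$ because $g_0$ is smooth. By approximation, \eqref{1.2} applies to $\psi=(s-d(x,\cdot))_+$, which is at least $\frac s2$ on $B_x(\frac s2)$. Hence
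\[
\Lambda V_x(s)\ge\Big(\frac s2\Big)^2V_x\Big(\frac s2\Big)^{1-\frac2n}\ge\Big(\frac s2\Big)^n\mu^{1-\frac2n}.
\]
Dividing by $s^n$ and taking the infimum gives $\mu\ge(2^n\Lambda)^{-n/2}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem4.1}, Theorem \ref{thm2} applies with $p=p_0$, $K=K_1$ and $L=(2^nA_0)^\theta$. This gives \eqref{1.4}. Put $\beta=\frac1{1-\theta}=\frac{2p_0}{2p_0-n}$. Then $\theta\beta=\frac n{2p_0-n}$, and
\[
r_0^{-2}(1+K_1r_0^2)^\beta\le2^\beta\Big[r_0^{-2}+K_1^\beta r_0^{\frac{2n}{2p_0-n}}\Big],
\]
which gives \eqref{1.3}.
\end{proof}

\begin{remark}\label{rem}
In the arXiv version of \cite{Xu} the solution is defined up to time $\frac12T_2$, where $T_2$ is the minimum of three times, one of which is
\[
T_1=C(n,p_0)A_0^{-\frac{5p_0n}{2p_0-n}}\Big[K_1^\beta r_0^{-2}+K_1^\beta r_0^{\frac{2n}{2p_0-n}}\Big]^{-1}.
\]
The curvature bound there is $C_2t^{-n/(2p_0)}$ plus a positive term, with
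\[
C_2=C(n,p_0)A_0^{(1+\frac3{2p_0})n}r_0^{\frac n{p_0}}K_1 .
\]
The factors $C(n,p_0)$ are unspecified. Since $A_0\ge1$, \eqref{1.4} implies this bound and the derivative bounds of \cite{Xu}. If $K_1\ge\min\{1,r_0^{-2}\}$, then also $T\ge T_1\ge T_2$, for a suitable choice of the factor in $T_1$.

For small $K_1$, the term $K_1^\beta r_0^{-2}$ in $T_1$ has to be replaced by $r_0^{-2}$; it comes from the gradient of a cut-off function, which does not involve $K_1$. With this correction, $T\ge T_1\ge T_2$ for every $K_1>0$.

To see that a correction is necessary, take $M=S^2(\rho)\times\mathbb R^{n-2}$ and $r_0=1$, and let $\rho\to\infty$. Then \eqref{1.2} holds with $A_0$ fixed and $K_1=2\rho^{-2}$. The uncorrected formulas in \cite{Xu} give $T_2\ge cK_1^{-\gamma}$ with $\gamma>1$. However, a solution obeying the stated curvature bound is complete, and has bounded curvature by (F3). The maximum principle for $\Box R\ge\frac2nR^2$ then limits its existence time to $\frac n4\rho^2=\frac n2K_1^{-1}$.
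\end{remark}

We finish with the two corollaries drawn in \cite{Xu}. The first no longer needs a Sobolev inequality.

\begin{cor}
Let $(M^n,g_0)$ be complete and noncompact, with $Rc(g_0)\ge-\kappa g_0$, and suppose that the curvature bound in \eqref{1.5} holds for some $p>\frac n2$. Then the conclusions of Theorem \ref{thm2} hold with $L=L(n,p,\kappa r_0^2)$.
\end{cor}

\begin{proof}
The volume bound in \eqref{1.5} follows from the Bishop--Gromov theorem.
\end{proof}

The second is Shi's existence theorem, for which Lemma \ref{lem3.1} can be skipped.

\begin{cor}
If $(M^n,g_0)$ is complete and noncompact with $|Rm(g_0)|\le k_0$, $k_0>0$, then \eqref{1.1} has a smooth solution on $[0,c(n)/k_0]$ with $|Rm|\le C(n)k_0$.
\end{cor}

\begin{proof}
Scale so that $k_0=1$. Construct $N_j$, $h_j$ and $u_j$ as above, take $f=(|Rm(h_j)|^2+1)^{1/2}$, and choose $\epsilon$ so small that $u_j^2f\le2$ on $N_j$. Then $v\le2$ by the maximum principle. By Proposition \ref{prop2.2}, the proof of Theorem \ref{thm3.2} applies with $b(t)=C(n)(1+\delta t^{-1/2})$ and $T_0=c(n)$. Pass to the limit as in the proof of Theorem \ref{thm2}.
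\end{proof}

\end{document}
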